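\documentclass[12pt]{article}
\usepackage[textwidth=450pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\centerline{\LARGE\sc Six-Dimensional Conformal Invariance From}
\vskip12pt
\centerline{\LARGE\sc Five-Dimensional Symmetry and Causality}
\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Abstract}
\begin{center}
\begin{minipage}{360pt}
\noindent We ask when a unitary, positive-energy, five-dimensional theory with $SU(1,3)\times U(1)$ symmetry is a six-dimensional conformal field theory. We first determine every scalar three-point function, for arbitrary Kaluza-Klein momenta, up to finitely many constants, and we identify the independent structures with reductions of six-dimensional correlators with spin. We then treat any number of points. For a Kaluza-Klein tower of scalars of Lifshitz dimension $\Delta$ that commutes at spacelike separation, we prove that the short-distance dimension is either infinite or exceeds $\Delta$ by a non-negative integer. If it is smaller than $\Delta+1$, then all correlation functions are invariant under the full conformal group $SO(2,6)$. This threshold is sharp.
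\end{minipage}
\end{center}

\newpage

\section{Introduction}

Interacting six-dimensional (6D) conformal field theories have no known conventional Lagrangian. One proposal for defining them starts from five-dimensional (5D) gauge theories obtained by reduction along a conformally compactified null direction $x^+$ \cite{LLR}. These theories keep the subgroup $SU(1,3)\times U(1)$ of $SO(2,6)$, with the Kaluza-Klein momentum $p$ realised as instanton number. It is conjectured that the missing generators reappear when all momenta are summed \cite{LLR,LLMR1}. The problem is to find out what would force this to happen.

The results so far are partial. The 5D Ward identities leave an arbitrary function in each scalar three-point function, whereas reduction from six dimensions selects a particular one \cite{LLMR1}. Necessary conditions for a tower of 5D operators to sum to a 6D operator were given in \cite{LLMR2}. Unitarity bounds, the state-operator map and free examples were studied in \cite{LMO,Smith,BHLY}. Closest to this letter is the work of Lambert, Lipstein and Mouland \cite{LLM}. Adapting an argument from Schr\"odinger-invariant theories \cite{GS,GKP}, they used an operator product expansion (OPE) to show that the three-point function takes the 6D form when the first or last operator has the special momentum $|p|=\Delta/2R$. Here $\Delta$ is the Lifshitz dimension and $2\pi R$ is the range of $x^+$. Other momenta were left open, and we know of no corresponding result for four or more points.

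In this letter we treat all momenta and any number of points. In place of an OPE we assume a Hilbert space with positive energy. There are three results.
\begin{itemize}
\item[(A)] The outer operators of a non-zero three-point function must have $|p_a|R=\Delta_a/2+k_a$ with $k_a$ a non-negative integer. The unknown function is then a sum of $\min(k_1,k_3)+1$ explicit powers. For generic dimensions these span the same space as the reductions of 6D correlators whose middle operator has spin $0,1,\dots,\min(k_1,k_3)$. The case of \cite{LLM} is $\min(k_1,k_3)=0$.
\item[(B)] Suppose the Kaluza-Klein sums commute at spacelike separation. Then each $N$-point function lies in a finite-dimensional representation of $\mathfrak{so}(2,6)$. It is either invariant, or more singular at short distances than a conformal correlator by a positive integer power.
\item[(C)] For such a sum, the short-distance dimension $\hat\Delta$ obeys $\hat\Delta-\Delta\in\{0,1,2,\dots,\infty\}$. Every correlator of operators with $\hat\Delta<\Delta+1$ is $SO(2,6)$ invariant.
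\end{itemize}
The main result is (C). It does not assume 6D translation or Lorentz invariance, a stress tensor, or supersymmetry. The mechanism is that, on Euclidean $\bR^6=\bC^3$, the 5D algebra contains the anti-holomorphic translations. Correlators are therefore holomorphic in their centre of mass. Causality makes them entire, so that Liouville's theorem applies, and unitarity controls their growth.

Result (B) is an analogue of the classical finite covariance theorems \cite{Streater,BEG}, in which locality and the spectrum condition lead to finite-dimensional representations of the Lorentz group. Those theorems start from invariance under all translations, which here is part of what has to be proved. Enhancement of a chiral symmetry was established in two dimensions in \cite{HS} using conserved currents, and the question was raised for related subgroups in higher dimensions in \cite{Nakayama}. We also use standard methods of Euclidean continuation and reflection positivity \cite{SW,OS,LM,FILS}.

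Section \ref{sec:review} recalls the geometry and lists our assumptions. Section \ref{sec:radial} constructs the Euclidean correlators and finds the allowed momenta. Section \ref{sec:three} proves (A), and section \ref{sec:causal} proves (B) and (C). Section \ref{sec:concl} says what remains open.

\section{Review}\label{sec:review}

The reduction is performed on the conformally flat metric
\begin{equation}\label{metric}
ds^2=-2dx^+\Big(dx^--\tfrac12\Omega_{ij}x^idx^j\Big)+dx^idx^i\ ,\qquad i,j=1,\dots,4\ ,
\end{equation}
where $\Omega$ is antisymmetric and $\Omega^2=-R^{-2}$. Define
\begin{equation}
z_{ab}=x^-_a-x^-_b+\tfrac12\Omega_{ij}x^i_ax^j_b+\frac{i}{4R}|x_a-x_b|^2\ ,\qquad
\zeta=\frac{z_{12}z_{23}z_{31}}{\bar z_{12}\bar z_{23}\bar z_{31}}\ ,
\end{equation}
and let $\alpha_{12}=\frac12(\Delta_1+\Delta_2-\Delta_3)$, with $\alpha_{23},\alpha_{13}$ given by permutation. For scalar primaries the Ward identities require $p_1+p_2+p_3=0$ and \cite{LLMR1}
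\begin{equation}\label{3gen}
\langle\cO_1\cO_2\cO_3\rangle=H(\zeta)\prod_{a<b}(z_{ab}\bar z_{ab})^{-\alpha_{ab}/2}\Big(\frac{z_{ab}}{\bar z_{ab}}\Big)^{R(p_a-p_b)/3}\ ,
\end{equation}
with $H$ arbitrary.

The symmetry acts linearly on the embedding space $\bR^{2,6}=\bC^{1,3}$. We use coordinates $Z^A=(Z^0,Z^\mu)$ with $\mu=1,2,3$, and write
\begin{equation}
\bar Z_A=(\bar Z^0,-\bar Z^\mu)\ ,\qquad w_{ab}=Z_a^A\bar Z_{bA}\ ,\qquad u_{ab}=-w_{ba}/w_{ab}\ .
\end{equation}
The group $U(1,3)$ preserves each $w_{ab}$, while $SO(2,6)$ preserves only $X_{ab}=w_{ab}+w_{ba}$. Spacetime is the universal cover of the space of rays in the cone $Z^A\bar Z_A=0$. This is the cylinder $\bR\times S^5$, with $Z=(e^{it},\omega)$ and $\omega$ a unit vector in $\bC^3$. The coordinates of \eqref{metric} correspond to the section
\begin{equation}
Z=e^{ix^+/2R}\Big(\sigma+\tfrac12,\ \frac{v}{\sqrt{2R}},\ \sigma-\tfrac12\Big)\ ,\qquad \sigma=ix^-+\frac{|x|^2}{4R}\ ,
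\end{equation}
where $v\in\bC^2$ is the complex form of $x^i$, chosen so that $v_a\cdot\bar v_b=x_a^ix_b^i-iR\,\Omega_{ij}x_a^ix_b^j$. On this section
\begin{equation}\label{wz}
w_{ab}=i\bar z_{ab}\,e^{i(x_a^+-x_b^+)/2R}\ ,\qquad u_{ab}=\frac{z_{ab}}{\bar z_{ab}}\,e^{-i(x_a^+-x_b^+)/R}\ .
\end{equation}

We make the following assumptions.
\begin{enumerate}
\item \emph{Symmetry.} The universal cover of $U(1,3)$ has a continuous unitary representation $U$ on a Hilbert space, with an invariant vacuum $|0\rangle$.
\item \emph{Positivity.} The generators $P_\pm$, for which $e^{isP_\pm}$ shifts $x^\pm$ by $s$, are non-negative.
\item \emph{Operators.} These are operator-valued distributions $\Phi(t,\omega)$, tempered in $t$. Once smeared, they and their adjoints preserve a common dense $U$-invariant domain containing $|0\rangle$. Extended to the cone with real degree $-\Delta$, they obey $U(g)\Phi(Z)U(g)^{-1}=\Phi(gZ)$.
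\end{enumerate}
We call such a $\Phi$ a \emph{tower}. A 5D scalar primary is a tower $\cO$ whose dependence on $x^+$ is $e^{-ipx^+}$. Equivalently, it has degree $-\Delta/2-pR$ in $Z$ and degree $-\Delta/2+pR$ in $\bar Z$. A general tower is a superposition $\sum_pe^{-ipx^+}\cO_p(x^-,x^i)$ of primaries with a common $\Delta$. In section \ref{sec:causal}, and only there, we restrict to a set of towers, closed under adjoints, that also satisfies:
\begin{enumerate}
\item[4.] \emph{Causality.} $[\Phi(t,\omega),\Phi'(t',\omega')]=0$ when $|t-t'|$ is smaller than the distance between $\omega$ and $\omega'$ on $S^5$.
\end{enumerate}

Let $e^{isE}$ multiply $Z^0$ by $e^{is}$, and let $e^{-isJ_\mu}$ multiply $Z^\mu$ by $e^{is}$. The cylinder energy $E$ and the angular momenta $J_\mu$ are commuting generators of the 5D symmetry. From their action on $Z$ one finds
\begin{equation}
2RP_+=E-J_1-J_2-J_3\ ,\qquad 2(E+J_3)=P_-+e^{i\pi J_3}P_-e^{-i\pi J_3}\ .
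\end{equation}
The second relation and its $U(3)$ rotations give $J_\mu\geq-E$. The first then gives $J_\mu\leq3E$. Hence
\begin{equation}\label{spec}
E\geq0\ ,\qquad |J_\mu|\leq3E\ .
\end{equation}
The proofs use assumption 2 only through \eqref{spec}, which also holds in every unitary positive-energy 6D conformal field theory.

\section{5D Radial Quantisation}\label{sec:radial}

We first show that \eqref{spec} makes Euclidean correlators analytic functions with a power-law bound. Consider
\begin{equation}
\Psi(s;\omega)=e^{-s_0E}\Phi_1(0,\omega_1)e^{-s_1E}\cdots e^{-s_{N-1}E}\Phi_N(0,\omega_N)|0\rangle\ .
\end{equation}
For imaginary $s_a$ this is a vector-valued tempered distribution. Its Fourier transform is supported on energies $E_0,\dots,E_{N-1}\geq0$, and we set $E_N=0$.

Expand in spherical harmonics of degree $L_a$ in $\omega_a$. These split into irreducible $U(3)$ representations of highest weight $(m,0,-l)$ with $m+l=L_a$, so each contains a weight with an entry of modulus at least $L_a/2$. By \eqref{spec}, that component of $\Phi_a$ cannot connect the energies $E_{a-1}$ and $E_a$ unless $L_a/2\leq3(E_{a-1}+E_a)$. Since $U(3)$ commutes with $E$, the same holds for the whole irreducible representation.

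A term with total degree $L=\sum_aL_a$ is therefore supported on $\sum_aE_a\geq L/12$. As a distribution in the energies it has an order independent of $L$, with bounds that grow at most polynomially in $L$. For $\delta=\min_a\re s_a>0$ and $s$ in a bounded set, its Laplace transform is thus at most
\begin{equation}
C(1+L)^{M_0}\delta^{-M_0}e^{-\delta L/24}\ ,
\end{equation}
uniformly in $\omega$, for some $M_0$. Because of the exponential decay, the sum over harmonics is holomorphic in $s$ and jointly real-analytic in $(s,\omega)$. It obeys
\begin{equation}\label{bound}
\|\Psi(s;\omega)\|\leq C\delta^{-M}
\end{equation}
on bounded sets of $s$, where $M$ depends only on the towers.

For non-zero $y\in\bC^3$ we now define
\begin{equation}\label{flat}
\Phi(y)=|y|^{E-\Delta}\,\Phi(0,y/|y|)\,|y|^{-E}\ ,\qquad\text{so that}\qquad
\Phi(y)^\dagger=|y|^{-2\Delta}\Phi^\dagger(y/|y|^2)\ .
\end{equation}
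Let $S(y_1,\dots,y_N)$ be the vacuum expectation value of the $\Phi_a(y_a)$, arranged in order of decreasing $|y_a|$. It is defined and real-analytic on each of the $N!$ connected \emph{chambers} in which the radii are distinct and non-zero. In each chamber it is the continuation of one Wightman function $\cW$. A holomorphic function of the times vanishes if its boundary value does \cite{SW}, or if it vanishes at imaginary times. So a Ward identity holds for $\cW$ exactly when it holds for $S$ in that chamber.

The definition \eqref{flat} amounts to treating $Z$ and $\bar Z$ as independent and setting
\begin{equation}
Z^A=(y\cdot\bar y,\,y)\ ,\qquad \bar Z^A=(1,\bar y)\ ,\qquad w_{ab}=y_a\cdot(\bar y_a-\bar y_b)\ ,\qquad X_{ab}=|y_a-y_b|^2\ .
\end{equation}
The complexified 6D algebra is $\mathfrak{so}(8,\bC)=\mathfrak n\oplus\mathfrak{gl}(4,\bC)\oplus\bar{\mathfrak n}$. The 5D algebra $\mathfrak{gl}(4,\bC)$ and the abelian algebra $\mathfrak n$ are spanned respectively by
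\begin{equation}
L^A{}_B=Z^A\frac{\partial}{\partial Z^B}-\bar Z_B\frac{\partial}{\partial\bar Z_A}\ ,\qquad
Q_{AB}=\bar Z_A\frac{\partial}{\partial Z^B}-\bar Z_B\frac{\partial}{\partial Z^A}\ ,
\end{equation}
and $\bar{\mathfrak n}$ is the conjugate of $\mathfrak n$ in Lorentzian signature. By the chain rule,
\begin{equation}\label{transl}
L^\mu{}_0=\frac{\partial}{\partial\bar y^\mu}\ ,\qquad Q_{0\mu}=\frac{\partial}{\partial y^\mu}\ .
\end{equation}
Half of the 6D translations are therefore 5D symmetries. So are the $U(3)$ rotations and the dilatation $E$. With $\Sigma=\sum_a\Delta_a$ and $\lambda>0$ we have
\begin{equation}\label{ward}
\sum_a\frac{\partial S}{\partial\bar y_a^\mu}=0\ ,\qquad S(\lambda y_1,\dots,\lambda y_N)=\lambda^{-\Sigma}S(y_1,\dots,y_N)\ .
\end{equation}

\subsection{The Allowed Momenta}

Let $\cO$ be a 5D primary and suppose that $\psi(y)=\cO(y)|0\rangle$, defined for $0<|y|<1$, is non-zero. Then
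\begin{equation}
y\cdot\partial_y\psi=k\psi\ ,\qquad k=-pR-\Delta/2\ ,\qquad \partial_{\bar y^\mu}\psi=\mathcal P_\mu\psi\ ,
\end{equation}
where $\mathcal P_\mu$ represents $L^\mu{}_0$. Expand in a Fourier series in the overall phase of $y$. This gives $\psi=\sum_m\psi_m$ with $m\in k+\mathbb Z$, where $\psi_m$ has degree $m$ in $\bar y$ and energy $\Delta+k+m$. Matching degrees gives $\partial_{\bar y^\mu}\psi_m=\mathcal P_\mu\psi_{m-1}$.

Since $E\geq0$ there is a lowest non-zero $\psi_m$, and it is holomorphic on the punctured ball. By Hartogs' theorem it is holomorphic at the origin too. Hence it has $m=0$ and is a homogeneous polynomial in $y$ of degree $k$. Solving the recursion $m\psi_m=\bar y\cdot\mathcal P\,\psi_{m-1}$, we obtain
\begin{equation}\label{state}
-pR=\frac\Delta2+k\ ,\quad k\in\{0,1,2,\dots\}\ ,\qquad \psi(y)=\sum_{m\geq0}\frac{(\bar y\cdot\mathcal P)^m}{m!}\,\psi_0(y)\ .
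\end{equation}
Taking adjoints, $\langle0|\cO\neq0$ requires $pR=\Delta/2+k$.

These momenta are known to occur when a 6D scalar is reduced \cite{LLMR1}; for the related branching laws see \cite{Kobayashi,MO}. Here they follow from the 5D assumptions alone. Note that $\psi$ is annihilated by any $k+1$ derivatives $\partial_{y}$. For $k=0$ this is the first-order shortening condition used in \cite{LLM}.

\section{Three-Point Correlators}\label{sec:three}

By \eqref{state}, a non-zero Wightman function $\langle\cO_1\cO_2\cO_3\rangle$ has
\begin{equation}\label{levels}
p_1R=\frac{\Delta_1}2+k_1\ ,\qquad p_3R=-\frac{\Delta_3}2-k_3\ ,\qquad k_1,k_3\in\{0,1,2,\dots\}\ .
\end{equation}
Set $K=\min(k_1,k_3)$ and $y_1'=y_1/|y_1|^2$. Applying \eqref{state} to the bra and the ket gives an expansion $S=\sum_{m_1,m_3\geq0}S_{m_1,m_3}$. Here $|y_1|^{2\Delta_1}S_{m_1,m_3}$ is a polynomial of bidegree $(m_1,k_1)$ in $(y_1',\bar y_1')$ and of bidegree $(k_3,m_3)$ in $(y_3,\bar y_3)$. We count the solutions of the Ward identities that have such an expansion.

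Contracting the first identity in \eqref{ward} with $\bar y_3$ and matching degrees gives
\begin{equation}
m_3S_{m_1,m_3}=-\bar y_3\cdot\big(\partial_{\bar y_2}S_{m_1,m_3-1}+\partial_{\bar y_1}S_{m_1-1,m_3-1}\big)\ .
\end{equation}
This determines every term from those with $m_3=0$. The identity for the adjoint generator $L^0{}_\mu$ is the image of this one under inversion, and it determines $S_{m_1,0}$ from $S_{m_1-1,0}$. So a solution is fixed by $S_{0,0}$.

By dilatations and $U(3)$ rotations, $S_{0,0}$ is fixed by its value at $y_2=(0,0,1)$. There it is a $U(2)$-invariant sesquilinear pairing between $\mathrm{Sym}^{k_1}\bC^3$ and $\mathrm{Sym}^{k_3}\bC^3$. Under $U(2)$ we have $\mathrm{Sym}^k\bC^3=\bigoplus_{j\leq k}\mathrm{Sym}^j\bC^2$. By Schur's lemma there are at most $K+1$ independent solutions.

We can write down this many:
\begin{equation}\label{Gm}
G_m=u_{12}^{k_1-m}\,u_{23}^{k_3-m}\,u_{13}^{m}\prod_{a<b}w_{ab}^{-\alpha_{ab}}\ ,\qquad m=0,\dots,K\ .
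\end{equation}
The powers are unambiguous because $\re w_{ab}>0$ for $|y_a|>|y_b|$. Each $G_m$ is built from $U(1,3)$ invariants and has the correct degree in every $Z_a$ and $\bar Z_a$, so it solves the Ward identities. Moreover
\begin{equation}
w_{1b}=|y_1|^2(1-y_1'\cdot\bar y_b)\ ,\qquad w_{b1}=|y_1|^2\big(|y_1'|^2|y_b|^2-\bar y_1'\cdot y_b\big)\ ,
\end{equation}
so $|y_1|^{2\Delta_1}G_m$ is real-analytic at $y_1'=y_3=0$ and has an expansion of the required form. Finally $G_m/G_0=\zeta^{-m}$, so the $G_m$ are independent. They are therefore a basis. Using \eqref{wz} to compare with \eqref{3gen}, we have the first part of (A).

\medskip\noindent{\bf (A1)} \emph{Under assumptions 1--3, a scalar three-point function vanishes unless \eqref{levels} holds. In that case, for some constants $h_m$,}
\begin{equation}\label{Hgen}
H(\zeta)=\zeta^{-\frac12\alpha_{13}+\frac R3(p_1-p_3)}\sum_{m=0}^{\min(k_1,k_3)}h_m\,\zeta^{-m}\ .
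\end{equation}

For $K=0$ this is the formula of \cite{LLM}. For $K>0$ the number of constants cannot be reduced in general. To see this, take all $\alpha_{ab}\geq2$ and let $\phi^{ab}$ be three independent 6D generalised free fields of dimensions $\alpha_{ab}$. Their annihilation modes $\phi^{ab}_r$ have two-point functions proportional to $w^{-\alpha_{ab}}u^r$. The 5D primaries
\begin{equation}
\cO_1=\phi^{12}_{k_1-m}\phi^{13}_m\ ,\qquad \cO_2=\phi^{12\,\dagger}_{k_1-m}\phi^{23}_{k_3-m}\ ,\qquad \cO_3=\phi^{23\,\dagger}_{k_3-m}\phi^{13\,\dagger}_m
\end{equation}
then have a three-point function proportional to $G_m$.

\subsection{Comparison with Dimensional Reduction}

A 6D scalar correlator supplies only one of the $K+1$ structures. To find the others, take a symmetric traceless 6D primary of spin $\ell$ and dimension $\Delta_2+\ell$. Its component $O_{+\cdots+}$ corresponds to the embedding-space polarisation $iZ$, so it is a tower of Lifshitz dimension $\Delta_2$. Its correlator with two 6D scalars is unique up to scale \cite{CPPR}, and is proportional to
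\begin{equation}\label{Tl}
\Big(iR\,\frac{\partial}{\partial x_2^+}\log\frac{X_{12}}{X_{23}}\Big)^{\ell}\prod_{a<b}X_{ab}^{-\alpha_{ab}}
=\Big(\frac1{1-u_{12}}+\frac1{1-u_{23}}-1\Big)^{\ell}\prod_{a<b}\frac{w_{ab}^{-\alpha_{ab}}}{(1-u_{ab})^{\alpha_{ab}}}\ .
\end{equation}
The Wightman prescription corresponds to $|u_{ab}|<1$ for $a<b$. By \eqref{wz}, the Fourier modes are then read off from the Taylor series in the $u_{ab}$.

Suppose that no $\alpha_{ab}$ is a non-positive integer, and write $(\alpha)_n$ for the rising factorial. The coefficient of $u^n$ in $(1-u)^{-\alpha-r}$ is $\frac{(\alpha)_n}{n!}\frac{(\alpha+n)_r}{(\alpha)_r}$. The mode $(k_1,k_3)$ of \eqref{Tl} is therefore $\sum_mh_m^{(\ell)}G_m$, where
\begin{align}
h_m^{(\ell)}&=\frac{(\alpha_{12})_{k_1-m}}{(k_1-m)!}\,\frac{(\alpha_{23})_{k_3-m}}{(k_3-m)!}\,\frac{(\alpha_{13})_m}{m!}\;q_\ell(m)\ ,\label{hl}\\
q_\ell(m)&=\sum_{r+s\leq\ell}\frac{(-1)^{\ell-r-s}\,\ell!}{r!\,s!\,(\ell-r-s)!}\,
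\frac{(\alpha_{12}+k_1-m)_r\,(\alpha_{23}+k_3-m)_s}{(\alpha_{12})_r\,(\alpha_{23})_s}\ .
\end{align}
For $\ell=0$ this is the reduced correlator of \cite{LLMR1}. In general $q_\ell$ is a polynomial in $m$ of degree at most $\ell$. By the Chu-Vandermonde identity and $\alpha_{12}+\alpha_{23}=\Delta_2$, its coefficient of $(-m)^\ell$ is
\begin{equation}
\sum_{r=0}^\ell\binom\ell r\frac1{(\alpha_{12})_r(\alpha_{23})_{\ell-r}}=\frac{(\Delta_2+\ell-1)_\ell}{(\alpha_{12})_\ell(\alpha_{23})_\ell}\ .
\end{equation}
This is non-zero for $\Delta_2>0$. Then $q_0,\dots,q_K$ form a basis for functions on $\{0,\dots,K\}$, and the prefactor in \eqref{hl} does not vanish. This proves the second part of (A).

\medskip\noindent{\bf (A2)} \emph{Let $\Delta_2>0$ and $\alpha_{ab}\notin\{0,-1,-2,\dots\}$. Then every three-point function \eqref{Hgen} is a unique linear combination of the reductions of the 6D correlators \eqref{Tl} with $\ell=0,\dots,\min(k_1,k_3)$.}

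\medskip
Thus the freedom left by the 5D symmetry reflects the fact that it cannot tell a 6D scalar from a component $O_{+\cdots+}$ of the same twist. The two differ in their 6D scaling dimension, which suggests looking at short distances.

\section{Conformal Invariance from Causality}\label{sec:causal}

We now impose assumption 4 and consider $N$-point functions of towers. The first step is to show that $S$ extends continuously across the walls between chambers, as long as the points remain distinct and non-zero.

Fix such a configuration $y_a^*=e^{\tau_a}\omega_a^*$ and group the points into blocks of equal radius. Within a block the $\omega_a^*$ are distinct. We can therefore choose closed balls $B_a\subset S^5$ around them so that operators in the same block commute for $\omega_a\in B_a$ and small real time differences. Put $t_a=-i\tau_a+\xi_a$ with $\xi\in\bC^N$ small.

Consider any ordering $\pi$ of the operators in which the blocks appear by decreasing radius. The corresponding correlator $W_\pi$ is holomorphic for $\im\xi$ in the open cone
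\begin{equation}
\Gamma_\pi=\{\im\xi_a<\im\xi_b\ \text{ whenever $a$ precedes $b$ in the same block}\}\ .
\end{equation}
We regard it as taking values in the Banach space of continuous functions on $\prod_aB_a$. By \eqref{bound} it has a distributional boundary value at real $\xi$.

These boundary values do not depend on $\pi$. Indeed, for real times causality equates the orderings whenever the time differences within blocks are small, whatever the differences between blocks. The equality persists when the latter are continued to complex values. Now reversing the order within every block replaces $\Gamma_\pi$ by $-\Gamma_\pi$. The edge-of-the-wedge theorem states that holomorphic functions in opposite wedges with a common distributional boundary value have a common holomorphic extension to a neighbourhood of the edge \cite{SW}; it holds equally for Banach-valued functions. We obtain one function, holomorphic near $\xi=0$ and continuous in the $\omega_a$. Every other $W_\pi$ has the same boundary value and so coincides with it. Restricting to imaginary $\xi$ gives the continuous extension of $S$.

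\subsection{The Centre of Mass}

Fix distinct points $y_1,\dots,y_N$ and consider
\begin{equation}
F(c)=S(y_1+c,\dots,y_N+c)\ ,\qquad c\in\bC^3\ .
\end{equation}
We have just shown that $F$ is continuous away from the points $c=-y_a$. By \eqref{ward} it is holomorphic away from these points and from the real hyperplanes on which
\begin{equation}
\lambda_{ab}(c)\equiv|y_a+c|^2-|y_b+c|^2=2\,\re\big(c\cdot(\bar y_a-\bar y_b)\big)+|y_a|^2-|y_b|^2
\end{equation}
vanishes. Morera's theorem, applied to each variable in generic linear coordinates, removes the hyperplanes. Hartogs' theorem removes the points. Hence $F$ is entire.

Next we bound its growth. For large $\rho=|c|$, the logarithms of the radii $|y_a+c|$ differ by at least $|\lambda_{ab}|/8\rho^2$, and by a bounded amount. With $\log^+=\max(\log,0)$, equation \eqref{bound} gives
\begin{equation}
\log^+|F(c)|\leq C+M'\log\rho+M\sum_{a<b}\log^+\frac{\rho}{|\lambda_{ab}(c)|}\ ,\qquad M'=|\Sigma|+\tfrac12MN(N-1)\ .
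\end{equation}
On the sphere $|c|=\rho$, the quantity $\lambda_{ab}/\rho$ is a constant plus a fixed non-zero linear function of $c/\rho\in S^5$. Such a function is distributed with bounded density, so the last term has a spherical average that is bounded uniformly in $\rho$.

Now $\log^+|F|$ is subharmonic. By the Poisson inequality, its values for $|c|\leq\rho/2$ are at most a numerical constant $C_0$ times its average over that sphere. Thus $F(c)=O(|c|^{C_0M'})$, and by Liouville's theorem $F$ is a polynomial. The bound $C_0M'$ on its degree does not depend on the $y_a$.

Let $d$ be the largest degree that occurs as the $y_a$ vary, with $d=0$ if $S$ vanishes. We call $d$ the \emph{excess} of the correlator. Write $F(c)=\sum_{j\leq d}S_j(c;y)$ with $S_j$ homogeneous of degree $j$ in $c$. The $S_j$ are continuous in $y$, by interpolation at finitely many values of $c$. Within a chamber they equal $\frac1{j!}(c\cdot\sum_a\partial_{y_a})^jS$, so they are real-analytic there. The scaling identity in \eqref{ward} then gives an exact, finite short-distance expansion about any point $c$:
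\begin{equation}\label{short}
S(c+\epsilon y_1,\dots,c+\epsilon y_N)=\epsilon^{-\Sigma}\sum_{j=0}^d\epsilon^{-j}S_j(c;y)\ .
\end{equation}

By \eqref{transl}, the Wightman function $\cW$ of any ordering obeys $Q_{01}^{d+1}\cW=0$, where generators act on all $N$ points. Since $\mathfrak{gl}(4,\bC)$ annihilates $\cW$, the annihilator of $\cW$ in the enveloping algebra is stable under the adjoint action of $GL(4,\bC)$. Hence $Q_{AB}^{d+1}\cW=0$ for all $A,B$, and $\mathfrak n$ generates a finite-dimensional space $V$ from $\cW$.

The complex conjugate of $\cW$ is a Wightman function of the adjoint towers. So each generator $\bar Q_{AB}$ of $\bar{\mathfrak n}$ also acts nilpotently on $\cW$. As $\mathrm{ad}\,\bar Q_{AB}$ is nilpotent, $\bar Q_{AB}$ acts nilpotently on every vector in $V$. These generators commute, so they generate a finite-dimensional space from $V$. By the Poincar\'e-Birkhoff-Witt theorem, this space is the whole $\mathfrak{so}(8,\bC)$ module generated by $\cW$.

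If $d=0$, then $\cW$ is annihilated by the parabolic subalgebra $\mathfrak{gl}(4,\bC)\oplus\mathfrak n$. It is then a highest-weight vector of weight zero in a finite-dimensional module, and so it is invariant. Conversely, invariance makes $F$ constant. We have proved:

\medskip\noindent{\bf (B)} \emph{Under assumptions 1--4, every Wightman function of towers generates a finite-dimensional representation of $\mathfrak{so}(2,6)$, and the Euclidean correlator has the expansion \eqref{short}. The correlator is $\mathfrak{so}(2,6)$ invariant if and only if $d=0$.}

\subsection{Unitarity and the Short-Distance Dimension}

Unitarity relates the excesses of different correlators. Let $A$ and $B$ be lists of towers, possibly empty, and let $d(AB)$ be the excess of the correlator that contains both. It does not depend on the order of the lists. We will show that
\begin{equation}\label{CS}
2\,d(AB)\leq d(AA^\dagger)+d(B^\dagger B)\ ,\qquad d(B^\dagger B)\ \text{is even}\ .
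\end{equation}

For the inequality we may assume $d=d(AB)\geq1$. Call $\re(\bar c\cdot y_a)$ the height of $y_a$. There is a chamber in which $S_d(c;y)$ is not identically zero. In that chamber, consider the pairs $(c,y)$ for which the heights are distinct, positive for $A$ and negative for $B$. This set is open. It is also non-empty, since we can put $A$ on the ray through $c$ and $B$ on the opposite ray, at any radii. By analyticity it contains a point with $S_d(c;y_A,y_B)\neq0$, and by homogeneity we can take $|c|=1$.

For points $y_B$ of distinct negative heights and small $\epsilon>0$, the points $c+\epsilon y_b$ lie inside the unit ball at distinct radii. So we can form the radially ordered state
\begin{equation}
\Psi_B(c;y_B)=\prod_{b\in B}\epsilon^{\Delta_b}\Phi_b(c+\epsilon y_b)\,|0\rangle\ .
\end{equation}
Inversion sends $c+\epsilon y$ to $c+\epsilon\,\vartheta y+O(\epsilon^2)$, where $\vartheta y=y-2c\,\re(\bar c\cdot y)$ reverses heights. From \eqref{flat}, \eqref{short} and the continuity of the $S_j$,
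\begin{equation}\label{overlap}
\big\langle\Psi_{A^\dagger}(c;\vartheta y_A),\Psi_B(c;y_B)\big\rangle=\epsilon^{-d}\big(S_d(c;y_A,y_B)+o(1)\big)\ .
\end{equation}
The same formula shows that the squared norms of the two states are $O(\epsilon^{-d(AA^\dagger)})$ and $O(\epsilon^{-d(B^\dagger B)})$. The Cauchy-Schwarz inequality gives the first part of \eqref{CS}.

The second part resembles the proof of the spin-statistics theorem. Take $A=B^\dagger$, again with $d\geq1$. The overlap \eqref{overlap} is then of order exactly $\epsilon^{-d}$, and both squared norms are $O(\epsilon^{-d})$. By Cauchy-Schwarz the leading coefficient of $\|\Psi_B(c;y_B)\|^2$ cannot vanish, so
\begin{equation}
S_d(c;\vartheta y_B,y_B)>0\ .
\end{equation}
Now replace $c$ by $-c$. The reflection $\vartheta$ is unchanged, but it is now the points $\vartheta y_B$, which carry $B^\dagger$, that have negative heights. The norm of the corresponding state is computed by the same correlator $S$, and so
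\begin{equation}
0\leq\lim_{\epsilon\to0}\epsilon^d\,\|\Psi_{B^\dagger}(-c;\vartheta y_B)\|^2=S_d(-c;\vartheta y_B,y_B)=(-1)^dS_d(c;\vartheta y_B,y_B)\ .
\end{equation}
Hence $d$ is even.

Take a finite set of towers closed under adjoints, and let $2\ell_N$ be the largest excess among their $2N$-point functions. We apply \eqref{CS} to a correlator that attains this maximum. Splitting it into two lists of length $N$ shows that $B^\dagger B$ also attains the maximum, so $\ell_N$ is an integer. Splitting it into lists of lengths $N-1$ and $N+1$ gives
\begin{equation}
2\ell_N\leq\ell_{N-1}+\ell_{N+1}\ ,\qquad \ell_0=0\ ,\qquad \ell_N\geq0\ .
\end{equation}
The differences $\ell_{N+1}-\ell_N$ are thus a non-decreasing sequence of non-negative integers. Their limit is
\begin{equation}\label{slope}
\ell=\sup_{N\geq1}\frac{\ell_N}N\ \in\ \{0,1,2,\dots,\infty\}\ .
\end{equation}
By \eqref{CS}, a $(2N+1)$-point function has excess at most $\ell_N+\ell_{N+1}$. So $\ell$ is the smallest number such that every $N$-point function has $d\leq\ell N$. In particular, if any one correlator fails to be conformal, then $\ell\geq1$.

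The maximum $2\ell_N$ is always attained by a correlator of one tower and its adjoint. This follows by the chessboard argument of \cite{FILS}. Choose a maximising correlator and a tower $\Phi$ for which the number $r\geq1$ of insertions of $\Phi$ and $\Phi^\dagger$ is as large as possible. Split the correlator into two lists of length $N$ so that $B$ contains $\min(r,N)$ of these insertions. Then $B^\dagger B$ is also maximising and contains $2\min(r,N)$ of them. Thus $2\min(r,N)\leq r$, which forces $r=2N$.

It is therefore enough to examine the towers one at a time. For a tower with $\Phi|0\rangle\neq0$, we define the \emph{short-distance dimension} $\hat\Delta$ as the infimum of those $\kappa$ for which all correlators of $\Phi$ and $\Phi^\dagger$ obey
\begin{equation}\label{uv}
S(c+\epsilon y_1,\dots,c+\epsilon y_N)=O(\epsilon^{-N\kappa})\qquad\text{as }\epsilon\to0\ .
\end{equation}
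Here $c\neq0$, the $y_a$ have distinct heights, and no uniformity in $N$, $c$ or $y$ is required. Such configurations are dense, so \eqref{short} gives $\hat\Delta=\Delta+\ell$, with $\ell$ computed for the set $\{\Phi,\Phi^\dagger\}$.

If $\hat\Delta<\Delta+1$, then \eqref{slope} forces $\ell=0$. When this holds for each tower in a set, the chessboard argument shows that all mixed correlators have $d=0$ as well. By (B) they are $\mathfrak{so}(2,6)$ invariant. The universal cover of the connected conformal group acts on the cylinder, so the infinitesimal invariance integrates. Transforming the test functions in $\Phi_1(f_1)\cdots\Phi_N(f_N)|0\rangle$ then preserves all inner products and defines a unitary representation. This is our main result.

\medskip\noindent{\bf (C)} \emph{Under assumptions 1--4, every tower with $\Phi|0\rangle\neq0$ has $\hat\Delta-\Delta\in\{0,1,2,\dots,\infty\}$. All correlation functions of towers with $\hat\Delta<\Delta+1$ are invariant under the 6D conformal group. On the Hilbert space that these towers generate, $U$ extends to a unitary representation of the universal cover of $SO_0(2,6)$, under which each tower is a scalar primary of dimension $\Delta$.}

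\medskip
In particular, the three-point functions of their modes are given by \eqref{hl} with $\ell=0$, with a single overall constant for all $k_1$ and $k_3$. Their four-point functions are the modes of a function of the two 6D cross-ratios, although the 5D symmetry allows five cross-ratios \cite{LLMR1}.

The condition on $\hat\Delta$ can be checked by one operator estimate. Let $\Pi_\Lambda$ project onto $E\leq\Lambda$, and suppose that for some $\kappa\geq0$
\begin{equation}\label{energy}
\|\Pi_\Lambda\Phi(0,\omega)\Pi_\Lambda\|\leq C(1+\Lambda)^\kappa\ .
\end{equation}
Since $0\leq2RP_+\leq4E$, only 5D operators with $|p|R\leq2\Lambda$ enter here. Writing $e^{-\delta E}=\delta\int_0^\infty e^{-\delta\Lambda}\Pi_\Lambda\,d\Lambda$ gives $\|e^{-\delta E}\Phi\, e^{-\delta E}\|=O(\delta^{-\kappa})$. The Euclidean time separations in \eqref{uv} are of order $\epsilon$, so $\hat\Delta\leq\kappa$. Thus \eqref{energy} with any $\kappa<\Delta+1$ suffices.

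Finally, neither causality nor the threshold can be relaxed in the obvious ways. Let $\phi$ be a 6D generalised free field of dimension $\Delta\geq2$. Its $k=0$ mode plus the adjoint is a tower with two-point function $w_{12}^{-\Delta}$ and $\hat\Delta=\Delta/2$. It satisfies assumptions 1--3 and is not $SO(2,6)$ covariant, so causality cannot be dropped. The tower $\partial_+\phi\propto(2y\cdot\partial_y+\Delta)\phi$ satisfies all four assumptions and has $\hat\Delta=\Delta+1$. Its two-point function has excess $2$, so the strict inequality in (C) is needed. More generally, $\partial_+^\ell\phi$ realises each finite value $\hat\Delta-\Delta=\ell$.

\section{Conclusions}\label{sec:concl}

We have shown that positive energy quantises the momenta of the outer operators in an $SU(1,3)\times U(1)$ three-point function. It also reduces the unknown function to $\min(k_1,k_3)+1$ constants, which generically correspond to 6D spins. When causality is added, the missing generators of $SO(2,6)$ become symmetries of all correlators of towers whose short-distance dimension is below $\Delta+1$. The proofs apply to $SU(1,n)\times U(1)\subset SO(2,2n)$ for every $n\geq2$, with different numerical constants.

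We have not shown that the gauge theories of \cite{LLR,LLMR2} satisfy our assumptions. What the result does is to reduce their conjectured symmetry enhancement, for scalar operators in a unitary positive-energy quantisation, to two properties of the instanton sums: they must define causal towers, and they must obey a bound such as \eqref{energy}. The exponent in that bound need only be known with an error smaller than one.

Two further questions remain. Our definition of $\hat\Delta$ involves all correlators of a given tower, and we do not know whether the two-point function alone determines it. We have also not treated operators with 5D spin, which would be needed to reach the supercurrents and the enhancement of supersymmetry.

\end{document}
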